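\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\epsilon}

\title{Coexistence in the spatial Prisoner's Dilemma \\ of Durrett and Levin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hawk-dove process of Durrett and Levin is a stochastic model for two types of players that migrate on the integer lattice, die from crowding, and give birth or die according to their payoff in a game with their neighbors. For the Prisoner's Dilemma that they considered, both types die out in the mean-field model but persist in spatial simulations. Proving that coexistence can occur is Problem~9 in Durrett's Wald lecture. We solve this problem. More generally, for every two-strategy game, we prove that the types coexist under fast migration whenever two explicit invasion rates are positive. For the original payoffs, this condition gives the exact crowding rate above which the density of hawks vanishes in the fast migration limit.
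\end{abstract}

\section{Introduction}

The subject of this paper is the particle system that Durrett and Levin~\cite{DL} introduced to show that discreteness and space can reverse the predictions of a differential equation. Each vertex of the lattice carries any number of hawks (type~1) and doves (type~2), so the state at time $t$ is a function
$$ \xi_t = (\xi_t^1, \xi_t^2) : \Z^d \longrightarrow \Z_+ \times \Z_+, $$
and we write $n_t(x) := \xi_t^1(x) + \xi_t^2(x)$. Given an integer $L \geq 1$, the individuals at $x$ play the game in the neighborhood
$$ N_x := \{y \in \Z^d : \textstyle\max_k |y_k - x_k| \leq L\}, \quad \hbox{which has size} \quad N := (2L+1)^d. $$
Let $f_j(x,\xi)$ be the fraction of the individuals in $N_x$ that have type $j$, taken to be zero if there are none. The payoff of a type $i$ individual at $x$ is
$$ \phi_i(x,\xi) := a_{i1} f_1(x,\xi) + a_{i2} f_2(x,\xi), $$
where $(a_{ij})$ is a real matrix. A positive payoff is a birth rate and a negative payoff is a death rate. That is, each type $i$ individual at $x$
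$$ \begin{array}{lcl}
\hbox{jumps to a uniformly chosen nearest neighbor} & \hbox{at rate} & \nu, \\[2pt]
\hbox{produces a type $i$ offspring at $x$} & \hbox{at rate} & \phi_i(x,\xi)^+, \\[2pt]
\hbox{dies} & \hbox{at rate} & \phi_i(x,\xi)^- + \kappa\, n(x),
\end{array} $$
where $\nu > 0$ is the migration rate and $\kappa > 0$ the crowding rate. We say that {\bf coexistence} occurs when there is a translation invariant stationary distribution under which there are almost surely infinitely many individuals of each type. The spatial Prisoner's Dilemma of~\cite{DL, D09} is the case
\begin{equation}\label{eq:DL}
d = 2, \qquad L = 2, \qquad \begin{pmatrix} a_{11} & a_{12} \\ a_{21} & a_{22} \end{pmatrix} = \begin{pmatrix} -0.6 & 0.9 \\ -0.9 & 0.7 \end{pmatrix}.
\end{equation}

\noindent{\bf Mean-field model} -- In a homogeneously mixing population, the densities solve
$$ u_i' = u_i \left( \frac{a_{i1} u_1 + a_{i2} u_2}{u_1 + u_2} - \kappa\,(u_1+u_2) \right). $$
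Under~\eqref{eq:DL}, the quantity $\log(u_1/u_2)$ increases at rate at least $0.2$, so the fraction of hawks tends to one. Since $a_{11}$ and $a_{21}$ are negative, both densities then tend to zero. Simulations of the spatial model show instead that the two types persist. The last of the nine open problems in Durrett's Wald lecture~\cite[Problem~9]{D09} asks for a proof that coexistence can occur, and to our knowledge none has been given.

\medskip
\noindent{\bf Main results} -- When migration is fast, the numbers of individuals at nearby vertices should be close to independent Poisson variables, with means $u_1$ and $u_2$, say. Let $s := u_1 + u_2$. A given individual then shares its neighborhood with a Poisson number $X$ of others, with mean $Ns$, and
$$ E \left( \frac{X}{1+X} \right) = \Gamma(Ns) \quad \hbox{where} \quad \Gamma(m) := 1 - \frac{1 - e^{-m}}{m} = \int_0^1 (1 - e^{-mz})\,dz. $$
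With $j$ denoting the type other than $i$, the mean growth rate of a type $i$ individual is therefore
\begin{equation}\label{eq:G}
G_i(u) := a_{ii} + (a_{ij} - a_{ii})\,\frac{u_j}{s}\,\Gamma(Ns) - \kappa\,(1+s),
\end{equation}
which extends smoothly to $s = 0$. This leads to the reaction-diffusion system
\begin{equation}\label{eq:pde}
\partial_t u_i = \Delta u_i + u_i\,G_i(u), \qquad i = 1, 2,
\end{equation}
which was derived in~\cite{DL} and obtained rigorously as a hydrodynamic limit by Perrut~\cite{P}. On its own, type $i$ has equilibrium density $u_i^* := (a_{ii}/\kappa - 1)^+$, so the {\bf invasion rates} are
$$ \lambda_1 := G_1(0, u_2^*) \quad \hbox{and} \quad \lambda_2 := G_2(u_1^*, 0). $$
Our first theorem holds for all dimensions, ranges and payoff matrices.

\begin{theorem}\label{th:general}
Assume that $\lambda_1 > 0$ and $\lambda_2 > 0$. Then there exist $c > 0$ and $\nu_0 < \infty$ such that, for all $\nu \geq \nu_0$, coexistence occurs with a stationary distribution in which each type has mean density at least $c$.
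\end{theorem}

For the Prisoner's Dilemma, let $m_c$ be the unique solution of $\Gamma(m_c) = 13/15$ and set
$$ \kappa_c := \frac{0.7}{1 + m_c/25} = 0.5385\ldots $$
The next theorem answers Durrett's question.

\begin{theorem}\label{th:PD}
Assume~\eqref{eq:DL} and $0 < \kappa < \kappa_c$. Then hawks and doves coexist for all large $\nu$, with densities bounded away from zero uniformly in $\nu$.
\end{theorem}

The value $\kappa_c$ in this statement cannot be improved. Let $\beta := 1 + \max |a_{ij}|$ and $\rho := \beta/\kappa$. Let $\M$ be the set of laws under which $(n(x))_{x \in \Z^d}$ is stochastically dominated by independent Poisson variables with mean $\rho$. The dynamics preserves $\M$, as we will see.

\begin{theorem}\label{th:sharp}
Assume~\eqref{eq:DL} and $\kappa > \kappa_c$. Then, uniformly over translation invariant initial laws in $\M$,
$$ \lim_{\nu \to \infty} \ \limsup_{t \to \infty} \ E\,\xi_t^1(0) = 0. $$
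\end{theorem}

We do not estimate $\nu_0$, and Theorem~\ref{th:sharp} does not assert extinction of the hawks at a fixed migration rate.

\medskip
\noindent{\bf Method of proof} -- A hydrodynamic limit only describes bounded time intervals. The usual way to go further is the block construction of Durrett and Neuhauser~\cite{DN}, combined with a convex Lyapunov function as in~\cite{D02}. Two things stand in the way here. We know of no such function for~\eqref{eq:pde}, and those results are for systems with finitely many states per vertex, whereas our occupation numbers and rates are unbounded.

For both difficulties we adapt the argument that Lanchier and Zhang~\cite[Section~6]{LZ}, building on~\cite{DZ}, gave for the stacked contact process. Their key observation is that no convergence to equilibrium is needed. Either a type is rare throughout a large box, and then it grows, or it is not rare somewhere in the box, and then it can be moved from there at a controlled cost. We apply this alternative twice. In the Prisoner's Dilemma it is first applied to the doves, whose scarcity starves the hawks, and then to the hawks, whose scarcity lets the doves recover. Also as in~\cite{LZ}, the process is controlled through an autonomous host population. Our host is reversible, which yields bounds on the probability that many blocks fail together. These bounds replace finite range dependence.

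\section{Construction and comparison with a host process}

We write $|x|$ for the $\ell^1$ norm. The process in a finite set $\Lambda \subset \Z^d$ is obtained by deleting the individuals that are initially outside $\Lambda$ and suppressing the jumps that leave $\Lambda$. It does not explode because the birth rates grow linearly.

The {\bf host process} in $\Lambda$ has a single type. Its individuals migrate in the same way and give birth at rate $\beta$, and a vertex with $k$ individuals loses one at rate $\kappa k(k-1)$. This is a branching-coalescing system in the sense of~\cite{AS}. If $\pi$ is the Poisson law with mean $\rho$, then
\begin{equation}\label{eq:balance}
\pi(k)\,\kappa k(k-1) = \pi(k-1)\,\beta\,(k-1),
\end{equation}
so $\pi^{\Lambda}$ is reversible for the host. At a vertex where both processes have $k$ individuals, the hawk-dove process has total birth rate at most $\beta k$ and total death rate at least $\kappa k(k-1)$. Matching the jumps, we see that for an initial law in $\M$ the process $(n_t)_{t \geq 0}$ can be coupled to stay below a stationary host process.

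To pass to infinite volume, attach to each vertex and each kind of transition a unit Poisson process on $\R_+ \times \R_+$. At a point $(t,r)$, perform the transition if its current rate is at least $r$.

\begin{lemma}\label{lem:construction}
For every initial law in $\M$, the processes in $\Lambda$ converge as $\Lambda \uparrow \Z^d$ to a Markov process with the rates given in the introduction. The law at time $t$ belongs to $\M$ and is a weakly continuous function of the initial law in $\M$. The construction commutes with translations.
\end{lemma}

\begin{proof}
Run two copies $\xi$ and $\tilde\xi$ in $\Lambda$ and $\tilde\Lambda$, with initial laws in $\M$ and the same Poisson points. Let
$$ \delta_t(x) := |\xi_t(x) - \tilde\xi_t(x)|, \qquad D(t) := \sum_x e^{-|x|}\,E \sup_{r \leq t} \delta_r(x), \qquad \ep := \sum_{x : N_x \not\subset \Lambda \cap \tilde\Lambda} e^{-|x|}. $$
When $N_x \subset \Lambda \cap \tilde\Lambda$, the rates at $x$ differ by at most $C\,(1 + n(x) + \tilde n(x)) \sum_{y \in N_x} \delta(y)$. At the other vertices, the rates have bounded expectation. Split according to whether $1 + n(x) + \tilde n(x)$ exceeds $A \geq 1$ and use the Poisson domination. This gives
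$$ D(t) \leq D(t') + C \int_{t'}^t (A\,D(r) + e^{-A} + \ep)\,dr, $$
with $C$ independent of $A$ and of the two copies. By Gronwall's lemma,
$$ D(t) \leq e^{A/2}\,(D(t') + e^{-A} + \ep) \quad \hbox{when} \quad 0 \leq t - t' \leq 1/(2C). $$
As $A$ is arbitrary, iteration shows that $D(t) \to 0$ for every $t$ when $D(0) + \ep \to 0$.

The finite volume processes are thus Cauchy, and their limit does not depend on the exhaustion, so it commutes with translations. The rates converge in $L^1$, so the limit has the required rates. The same estimate gives continuity in the initial law, by Skorokhod's representation and uniform integrability. Applied to the configurations at time $t$, it also carries the Markov property to the limit.
\end{proof}

The process is then also defined for any initial law that is absolutely continuous with respect to a law in $\M$. The next lemma controls crowding uniformly in $\nu$. The use of the Feynman--Kac formula for this purpose goes back to~\cite{KOV}.

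\begin{lemma}\label{lem:FK}
There is $C_0 = C_0(\beta,\kappa)$ with the following property. Let $A \geq 1$ be an integer, and let $g : \Z^d \times \R_+ \to [0, 1/C_0]$ be a step function of time that vanishes at large times. For every initial law in $\M$,
$$ E \exp \left( \int \sum_x g(x,t)\,n_t(x)^2\,\ind\{n_t(x) \geq A\}\,dt \right) \leq \exp \left( \frac{C_0}{A} \int \sum_x g(x,t)\,dt \right). $$
\end{lemma}

\begin{proof}
By Fatou's lemma and domination, it suffices to treat the stationary host in a finite set. Let $F \in L^2(\pi)$ and $b_k := \sqrt{\pi(k)}\,F(k)$. By~\eqref{eq:balance}, the Dirichlet form of the births and deaths at one vertex is
$$ \mathcal E(F) = \sum_{k \geq 2} e_k \quad \hbox{where} \quad e_k := \Big( \sqrt{\kappa k(k-1)}\,b_k - \sqrt{\beta(k-1)}\,b_{k-1} \Big)^2. $$
For $k \geq 2$, we have
$$ \kappa k^2 b_k^2 \leq 2\kappa k(k-1)\,b_k^2 \leq 4 e_k + 4\beta\,(k-1)\,b_{k-1}^2. $$
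Taking partial sums and using $4\beta k \leq \kappa k^2/2 + 8\beta^2/\kappa$ gives $\sum_k k^2 b_k^2 \leq C\,(\mathcal E(F) + \|F\|^2)$. Summing instead over $k \geq A \geq 2$ gives
$$ \kappa \sum_{k \geq A} k^2 b_k^2 \leq 4\,\mathcal E(F) + \frac{8\beta}{A} \sum_k k^2 b_k^2. $$
Hence there is $C_0$ such that, for all $A \geq 1$,
\begin{equation}\label{eq:hardy}
\sum_{k \geq A} k^2\,\pi(k)\,F(k)^2 \leq C_0\,\mathcal E(F) + \frac{C_0}{A}\,\|F\|^2.
\end{equation}
Apply~\eqref{eq:hardy} in the coordinate $x$, multiply by $g(x,t) \leq 1/C_0$ and sum over $x$. Migration adds a nonnegative term to the Dirichlet form of the host. Therefore, if $V_t$ is any bounded truncation of the integrand in the statement, the top of the spectrum of the host generator plus $V_t$ is at most $(C_0/A) \sum_x g(x,t)$.

For a stationary reversible chain, $E \exp \int V_t\,dt$ is at most the exponential of the time integral of the top of this spectrum~\cite[Appendix~1, Lemma~7.2]{KL}. Monotone convergence removes the truncation.
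\end{proof}

\section{Fast migration limit}

This section compares the process with~\eqref{eq:pde} in a form suited to a block construction. From now on, $\nu \geq 2d$ and the constants $C$ do not depend on $\nu$. Let $K := \lfloor \sqrt{\nu/2d} \rfloor$ and
$$ w(x) := e^{-|x|/K}, \qquad W(\xi) := K^{-d} \sum_x w(x)\,n(x)^2, \qquad \langle \xi^i, \psi \rangle := K^{-d} \sum_x \psi(x/K)\,\xi^i(x). $$
We write the generator as $\Omega = \Omega_0 + \Omega_1$, where $\Omega_0$ describes migration and $\Omega_1$ births and deaths.

\medskip
\noindent{\bf Reliable tests} -- A {\bf test} is a condition on the trajectory, specified for each $\nu$. The test at $(z,j) \in \Z^d \times \Z_+$ is this condition translated by $Kz$ in space and $j$ in time. A test is {\bf reliable} if there is $\delta(\nu)$, tending to zero as $\nu \to \infty$, such that
\begin{equation}\label{eq:reliable}
P\,(\hbox{the test fails at every point of } J) \leq \delta(\nu)^{|J|}
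\end{equation}
for all finite sets $J$ and all initial laws in $\M$. The conjunction of $k$ reliable tests is reliable. Indeed, if it fails throughout $J$, then one of the tests fails on at least $|J|/k$ points, so~\eqref{eq:reliable} holds with $2k\,\delta^{1/k}$ in place of $\delta$.

\begin{lemma}\label{lem:crowd}
Let $g$ be either $e^{-|x|}$ or the indicator of a bounded open box in $\R^d$. Let $I \subset \R_+$ be a bounded interval of positive length and $A \geq 1$ an integer. The following test is reliable:
\begin{equation}\label{eq:test1}
K^{-d} \int_I \sum_x g(x/K)\,n_t(x)^2\,\ind\{n_t(x) \geq A\}\,dt \leq \frac{2C_0}{A}\,|I| \int g.
\end{equation}
\end{lemma}

\begin{proof}
The sum of all the integer translates of $g(x) \ind_I(t)$ is bounded. So Lemma~\ref{lem:FK} applies to $\theta$ times the sum of the translates indexed by $J$, for some $\theta > 0$ independent of $J$ and $\nu$. By Markov's inequality, \eqref{eq:reliable} holds with
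$$ \log \delta = - \theta K^d\,\frac{C_0}{A}\,|I| \left( 2 \int g - K^{-d} \sum_x g(x/K) \right), $$
which tends to $-\infty$.
\end{proof}

Call a function $\Psi(\xi)$, depending on $\nu$, {\bf admissible} if
$$ |\Psi(\xi) - \Psi(\tilde\xi)| \leq C K^{-d} \sum_y w(y)\,|\xi(y) - \tilde\xi(y)| $$
and if moving one individual from $y$ to a nearest neighbor changes $\Psi$ by at most $C K^{-d-1} w(y)$. For example, $\langle \xi^i, \psi \rangle$ is admissible when $\psi \in C_c^\infty(\R^d)$. For admissible $\Psi$,
$$ M(t) := \Psi(\xi_t) - \Psi(\xi_0) - \int_0^t \Omega \Psi(\xi_r)\,dr $$
is a martingale with integrable variation on bounded intervals.

\begin{lemma}\label{lem:mart}
For every admissible $\Psi$ and every integer $m \geq 1$, the following test is reliable:
\begin{equation}\label{eq:test2}
\textstyle \sup_{t \leq m} |M(t)| \leq 1/m.
\end{equation}
\end{lemma}

\begin{proof}
For each $(z,j) \in J$, take the translated martingale. It starts at time $j$, and we stop it at time $j+m$ or when its absolute value first exceeds $1/m$. Give each of these martingales a sign, and let $Z$ be the final value of their sum. If the test fails throughout $J$, then $Z \geq |J|/m$ for one of the $2^{|J|}$ choices of signs. The function
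$$ \bar w(y,t) := \sum_{(z,j) \in J} w(y - Kz)\,\ind\{j < t \leq j+m\} $$
satisfies $\bar w \leq C$ and $\int \sum_y \bar w\,dt \leq C K^d |J|$.

Multiply the sum of the martingales by $\theta K^d$, where $0 < \theta \leq 1$. Births and deaths at $y$ occur at rate at most $C n(y)^2$ and produce jumps of size at most $C \theta \bar w$. Migrations from $y$ occur at rate at most $C K^2 n(y)$ and produce jumps of size at most $C \theta \bar w/K$. Since $e^x - 1 - x \leq C x^2$ on bounded sets, the exponential supermartingale gives
$$ E \exp(\theta K^d Z - Y) \leq 1 \quad \hbox{where} \quad Y := C \theta^2 \int \sum_y \bar w(y,t)\,n_t(y)^2\,dt. $$
For small $\theta$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:FK} with $A = 1$ yield
$$ E \exp(\theta K^d Z/2) \leq (E\,e^Y)^{1/2} \leq \exp(C \theta^2 K^d |J|). $$
So~\eqref{eq:reliable} holds with $\delta = 2 \exp(-(\theta/2m - C\theta^2) K^d)$, and it remains to fix $\theta$ small.
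\end{proof}

\noindent{\bf Local equilibrium} -- We obtain the Poisson averaging from Lemma~\ref{lem:mart} by means of a corrector, in the spirit of~\cite{KV}. Let $p_t$ be the transition kernel of one migrating individual. For $0 < t \leq 1$ and every unit vector $e \in \Z^d$,
\begin{equation}\label{eq:walk}
\sum_x p_t(x)\,e^{2|x|/K} \leq C, \qquad \sup_x p_t(x) + \sum_x |p_t(x) - p_t(x+e)|\,e^{|x|/K} \leq \frac{C}{K\sqrt t}.
\end{equation}
The coordinates are independent, so it is enough to check this when $d = 1$. The first bound then comes from the moment generating function. The second follows by summation by parts, because $p_t$ is symmetric and unimodal with $p_t(0) \leq C/(K\sqrt t)$.

Fix a type $i$ and $\psi \in C_c^\infty(\R^d)$. For $A \in \{1, 2, \ldots, \infty\}$, let
$$ R_A(x,\xi) := \xi^i(x)\,\big(\phi_i(x,\xi) - \kappa \min(n(x), A)\big), \qquad H_A(\xi) := K^{-d} \sum_x \psi(x/K)\,R_A(x,\xi), $$
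so that $\Omega_1 \langle \xi^i, \psi \rangle = H_\infty$. Adding an individual to a neighborhood that contains $k \geq \xi^i(x)$ individuals changes each fraction by at most $1/(k+1)$. So for finite $A$, the function $R_A(x,\cdot)$ is Lipschitz in the occupation numbers of $N_x$.

Let $\bar R_A(u)$ be the mean of $R_A$ when these numbers are independent and Poisson with means $u_1$ and $u_2$. Then $\bar R_A$ is Lipschitz for finite $A$. The computation leading to~\eqref{eq:G} shows that $\bar R_A(u) \to u_i\,G_i(u)$ as $A \to \infty$, uniformly on bounded sets. Finally, let $S_t$ be the semigroup of $\Omega_0$ and set
$$ \Psi_{A,h} := \int_0^h S_t H_A\,dt \quad \hbox{for} \quad A < \infty \ \hbox{ and } \ 0 < h \leq 1. $$

\begin{lemma}\label{lem:corrector}
The function $\Psi_{A,h}$ is admissible and $\Omega_0 \Psi_{A,h} = S_h H_A - H_A$. With $C_A$ independent of $h$ and $\nu$,
\begin{gather}
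|\Psi_{A,h}| + |\Omega_1 \Psi_{A,h}| \leq C_A\,h\,W, \label{eq:small} \\
\Big| S_h H_A(\xi) - K^{-d} \sum_x \psi(x/K)\,\bar R_A\big((p_h * \xi)(x)\big) \Big| \leq \frac{C_A\,W(\xi)}{K\sqrt h}. \label{eq:poisson}
\end{gather}
\end{lemma}

\begin{proof}
The identity is the backward equation. Adding an individual at $x$ changes $H_A$ by at most $C_A K^{-d} w(x)$. Individuals move independently under $S_t$, so adding one at $y$ changes $S_t H_A$ by
$$ \sum_x p_t(x-y)\,b(x) \quad \hbox{with} \quad |b(x)| \leq C_A K^{-d} w(x), $$
where $b$ does not depend on $y$. Now use~\eqref{eq:walk} and $w(x) \leq w(y)\,e^{|x-y|/K}$. The sum is at most $C_A K^{-d} w(y)$ in absolute value, and it varies by at most $C_A K^{-d-1} w(y)/\sqrt t$ when $y$ is replaced by a nearest neighbor. Integrating over $t \leq h$ proves admissibility. It also proves~\eqref{eq:small}, since $\Psi_{A,h}$ vanishes on the empty configuration.

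For~\eqref{eq:poisson}, fix $x$. Let $r_k \leq C/(K\sqrt h)$ be the probability that the $k$th individual is in $N_x$ at time $h$. A Bernoulli variable and a Poisson variable, both with mean $r_k$, can be coupled at expected distance at most $r_k^2$. So at an expected cost of $\sum_k r_k^2$ individuals, we can replace the occupation numbers in $N_x$ by independent Poisson variables with means $(p_h * \xi)(y)$. Changing these means to $(p_h * \xi)(x)$ gives
$$ \big| S_h R_A(x,\xi) - \bar R_A((p_h * \xi)(x)) \big| \leq C_A \sum_k r_k^2 + C_A \sum_{y \in N_x} |(p_h * \xi)(y) - (p_h * \xi)(x)|. $$
Multiply by $K^{-d} |\psi(x/K)| \leq C K^{-d} w(x)$, sum over $x$ and apply~\eqref{eq:walk}.
\end{proof}

\noindent{\bf Limit trajectories} -- Fix a countable set $\mathcal D \subset C_c^\infty(\R^d)$ with two properties. Every function in $C_c^\infty(\R^d)$ is a $C^2$ limit of members of $\mathcal D$ with uniformly bounded supports, and the indicator of every compact set is dominated by a member of $\mathcal D$. We arrange the following reliable tests in a single sequence:
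\begin{itemize}
\item the tests~\eqref{eq:test1}, for all $A$ and all intervals with rational endpoints, with $g = e^{-|x|}$ or $g$ the indicator of a box with rational corners;
\item the tests~\eqref{eq:test2}, for all $m$, for the functions $\langle \xi^i, \psi \rangle$ and $\Psi_{A,h}$ with $i \in \{1,2\}$, $\psi \in \mathcal D$, $A$ finite and $h$ rational.
\end{itemize}
Let $U := \sqrt{2C_0}$. By a {\bf solution} we mean a pair of nonnegative functions on $\R^d \times \R_+$ with $u_1 + u_2 \leq U$ that are weakly continuous in $t \geq 0$ and satisfy~\eqref{eq:pde} in the sense of distributions for $t > 0$. The next lemma is deterministic.

\begin{lemma}\label{lem:limit}
Let $\nu_k \to \infty$ and, for each $k$, take a trajectory that passes the first $k$ tests with migration rate $\nu_k$. Then there is a solution $u$ such that, along a subsequence,
$$ \langle \xi_t^i, \psi \rangle \to \int \psi(x)\,u_i(x,t)\,dx \quad \hbox{locally uniformly in } t \geq 0, $$
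for both types and all continuous $\psi$ with compact support.
\end{lemma}

\begin{proof}
Fix $m$ and $A$. For $k$ large, \eqref{eq:test1} gives
\begin{equation}\label{eq:UI}
\int_{t'}^t W(\xi_r)\,dr \leq C A^2 (t - t') + C m/A \quad \hbox{for} \quad 0 \leq t' \leq t \leq m.
\end{equation}
For $\psi \in \mathcal D$ we have $\Omega_0 \langle \xi^i, \psi \rangle = \langle \xi^i, \Delta_K \psi \rangle$, where the rescaled discrete Laplacian $\Delta_K \psi$ converges uniformly to $\Delta \psi$. In particular $|\Omega \langle \xi^i, \psi \rangle| \leq C W$. By~\eqref{eq:test2} and~\eqref{eq:UI}, the functions $t \mapsto \langle \xi_t^i, \psi \rangle$ are asymptotically equicontinuous on bounded intervals. They are also bounded there, because their integrals over $[0,1]$ are.

A diagonal argument now gives the stated convergence, with vaguely continuous families of measures as limits. The tests~\eqref{eq:test1} for boxes with $A = 1$ and the Cauchy--Schwarz inequality show that the sum of the two limits has a space-time density bounded by $U$. By continuity, the bound holds at every time. Call the densities $u_1$ and $u_2$.

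To identify the equation, let $\chi \in C_c^\infty(0,\infty)$. Integrating $M$ against $\chi'$ shows that
\begin{equation}\label{eq:weak}
\int \big( \chi'(t)\,\Psi(\xi_t) + \chi(t)\,\Omega \Psi(\xi_t) \big)\,dt \to 0
\end{equation}
for each $\Psi$ in our list. Taking $\Psi = \langle \xi^i, \psi \rangle$, we see that it suffices to prove
\begin{equation}\label{eq:reaction}
\int \chi(t)\,H_\infty(\xi_t)\,dt \to \iint \chi(t)\,\psi(x)\,u_i\,G_i(u)\,dx\,dt.
\end{equation}
We make three replacements on the left-hand side.
\begin{enumerate}
\item By~\eqref{eq:test1}, replacing $H_\infty$ with $H_A$ costs at most $C/A$ in the limit, with $C$ independent of $A$.
\item By~\eqref{eq:weak} for $\Psi_{A,h}$, together with~\eqref{eq:small} and~\eqref{eq:UI}, replacing $H_A$ with $S_h H_A$ costs at most $C_A h$ in the limit.
\item By~\eqref{eq:UI}, replacing $S_h H_A$ with the sum in~\eqref{eq:poisson} costs nothing in the limit.
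\end{enumerate}
Next, $(p_h * \xi_t)(\lfloor Kx \rfloor)$ converges to $e^{h\Delta} u(x,t)$ in $L^1_{\rm loc}(dx\,dt)$. To see this, split $\xi_t$ with a compactly supported continuous cutoff equal to one on $\{|y| \leq rK\}$. The inner part converges by the local central limit theorem and vague convergence. By the first bound in~\eqref{eq:walk}, the outer part has $L^1$ norm at most $C e^{-r} W(\xi_t)$ on a given compact set, and $r$ is arbitrary.

Since $\bar R_A$ is Lipschitz, every limit point of the left-hand side of~\eqref{eq:reaction} is within $C/A + C_A h$ of $\iint \chi\,\psi\,\bar R_A(e^{h\Delta} u)$. Letting $h \to 0$ and then $A \to \infty$ proves~\eqref{eq:reaction}.
\end{proof}

\section{Proof of Theorem~\ref{th:general} (coexistence)}

In this section, $\lambda_1$ and $\lambda_2$ are positive. The proof has three steps.
\begin{enumerate}
\item {\bf Moving a type} -- A type that is not rare at one point is not rare at nearby points one unit of time later. This is Lemma~\ref{lem:move}.
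\item {\bf Growth of a rare type} -- A type that stays rare at one point is therefore rare in a large box. The other type then settles at its equilibrium, and the rare type grows. This gives a lower bound that does not depend on the initial density, proved in Lemmas~\ref{lem:growth} and~\ref{lem:persist}.
\item {\bf Block construction} -- Finitely many tests transfer the lower bound to the particle system. This is Lemma~\ref{lem:block}.
\end{enumerate}
Compactness arguments similar to the one in step~2 are used for predator-prey equations in~\cite{DGM}.

\medskip
\noindent{\bf Persistence of the solutions} -- Solutions are bounded, so they satisfy Duhamel's formula and are smooth for $t > 0$. For $t \geq 1$, their derivatives are bounded uniformly over all solutions. Given a nonempty set $I \subset \{1,2\}$, let $v := \sum_{i \in I} u_i$. Let $B$ be a bound for $|G_1|$ and $|G_2|$ on $\{u \geq 0 : u_1 + u_2 \leq U\}$. The maximum principle gives
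\begin{equation}\label{eq:heat}
e^{-B\sigma}\,e^{\sigma\Delta} v(\cdot,t) \leq v(\cdot, t+\sigma) \leq e^{B\sigma}\,e^{\sigma\Delta} v(\cdot,t) \quad \hbox{for all} \quad t, \sigma \geq 0.
\end{equation}

\begin{lemma}\label{lem:move}
For every solution and all $t \geq 1$, $\sigma \geq 0$ and $|x-y| \leq r$,
$$ v(y,t) \leq C(r)\,v(x,t+1) \quad \hbox{and} \quad v(x,t+\sigma) \geq e^{-B(2+\sigma)}\,(1+\sigma)^{-d/2}\,v(x,t). $$
\end{lemma}

\begin{proof}
The heat kernel $q_t$ satisfies $q_1(y - \cdot) \leq C(r)\,q_2(x - \cdot)$ and $q_1 \leq (1+\sigma)^{d/2}\,q_{1+\sigma}$. Combine these with both sides of~\eqref{eq:heat}, started at time $t-1$.
\end{proof}

Note that $a_{ii} > \kappa$ for at least one type, as otherwise $\lambda_1 = a_{11} - \kappa \leq 0$. Fix $\gamma > 0$ smaller than $\lambda_1$, $\lambda_2$ and each positive $a_{ii} - \kappa$. Then fix $r$ such that $d\pi^2/(4r^2) \leq \gamma/2$, and let $Q := [-r,r]^d$. For $b > 0$ and $\tau, t_0 \geq 1$, we say that $v$ {\bf grows when rare} at $x$ after time $t_0$ if, for all $t_0 \leq t_1 < t_2$,
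\begin{equation}\label{eq:rare}
v(x,\cdot) \leq b \ \hbox{ on } [t_1,t_2] \quad \hbox{implies} \quad \min_{i \in I} G_i(u) \geq \gamma \ \hbox{ on } (x+Q) \times [t_1+\tau, t_2-1].
\end{equation}

\begin{lemma}\label{lem:growth}
There are $\eta = \eta(b,\tau) > 0$ and $T(\alpha) = T(\alpha,b,\tau) < \infty$ such that, if~\eqref{eq:rare} holds and $v(x,t_0) \geq \alpha > 0$, then $v(x,t) \geq \eta$ for all $t \geq t_0 + T(\alpha)$.
\end{lemma}

\begin{proof}
Suppose that $t_1 \geq t_0$, that $v(x,t_1) \geq \alpha$, and that $v(x,\cdot) \leq b$ on $[t_1,t_2]$. Let
$$ \Phi(t) := \int_Q v(x+y,t) \prod_{k=1}^d \cos \Big( \frac{\pi y_k}{2r} \Big)\,dy. $$
In Green's formula the boundary term is nonnegative, so
$$ \Phi' \geq \big(\gamma - d\pi^2/(4r^2)\big)\,\Phi \geq (\gamma/2)\,\Phi \quad \hbox{on} \quad [t_1+\tau, t_2-1]. $$
Lemma~\ref{lem:move} gives $\Phi(t_1+\tau) \geq c(\tau)\,\alpha$ with $c(\tau) > 0$, while $\Phi \leq U (2r)^d$. Hence $t_2 - t_1 < T(\alpha)$ for some finite $T(\alpha)$.

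Now let $t \geq t_0 + T(\alpha)$. By the above, $v(x,\cdot)$ exceeds $b$ somewhere on $[t_0,t]$. If $v(x,t) < b$, let $t_1$ be the last time before $t$ at which $v(x,t_1) = b$. The first part, with $\alpha = b$, shows that $t - t_1 < T(b)$. In either case, Lemma~\ref{lem:move} gives
$$ v(x,t) \geq \eta := b\,e^{-B(2+T(b))}\,(1+T(b))^{-d/2}. \qedhere $$
\end{proof}

Fix a continuous function $\psi_0 \geq 0$ with integral one and support in $\{|x| < 1\}$.

\begin{lemma}\label{lem:persist}
There is $\eta > 0$ with the following property. For every $\alpha > 0$ there is $T < \infty$ such that every solution with $\int \psi_0\,u_i(\cdot,0) \geq \alpha$ for both types satisfies
$$ u_1(x,t) \geq \eta \quad \hbox{and} \quad u_2(x,t) \geq \eta \quad \hbox{for all } |x| \leq 2 \hbox{ and } t \geq T. $$
\end{lemma}

\begin{proof}
We start with a general remark. Suppose that~\eqref{eq:rare} fails with $b = 1/k$ and $\tau = k$ for each $k$, for some solution, point and interval depending on $k$. Translate space so that $x = 0$, and time so that $\min_{i \in I} G_i(u) < \gamma$ at some point of $Q$ at time zero. A subsequence converges locally uniformly to a bounded nonnegative $\bar u$ that solves~\eqref{eq:pde} on $\R^d \times \R$. The corresponding sum $\bar v$ vanishes at $(0,t)$ for all $t \leq 1$. By Lemma~\ref{lem:move},
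\begin{equation}\label{eq:entire}
\bar v = 0 \ \hbox{ on } \R^d \times (-\infty,0], \quad \hbox{while} \quad \min_{i \in I} G_i(\bar u(y,0)) \leq \gamma \ \hbox{ for some } y \in Q.
\end{equation}
For $t \leq 0$, a type $j \notin I$ then solves
\begin{equation}\label{eq:KPP}
\partial_t \bar u_j = \Delta \bar u_j + \bar u_j\,(a_{jj} - \kappa - \kappa\,\bar u_j).
\end{equation}
Comparison with the spatially constant solution started from $U$ at a time tending to $-\infty$ gives $\bar u_j \leq u_j^*$ for $t \leq 0$.

\smallskip
\noindent{\bf The total population} -- Take $I = \{i : a_{ii} > \kappa\}$. A type $j \notin I$ has $u_j^* = 0$, so a limit as above has $\bar u(\cdot,0) = 0$. This contradicts~\eqref{eq:entire}, because $G_i(0,0) = a_{ii} - \kappa > \gamma$ for $i \in I$. So there are $b$ and $\tau$ for which~\eqref{eq:rare} holds for all solutions and all $x$, with $t_0 = 1$. By~\eqref{eq:heat}, we have $u_i(x,1) \geq c\,\alpha$ for $|x| \leq 2$ and both types. Lemma~\ref{lem:growth} thus gives $\eta_0 > 0$, independent of $\alpha$, and $T_0 = T_0(\alpha) \geq 1$ such that
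\begin{equation}\label{eq:total}
u_1(x,t) + u_2(x,t) \geq \eta_0 \quad \hbox{for all } |x| \leq 2 \hbox{ and } t \geq T_0.
\end{equation}

\noindent{\bf Each type} -- Take $I = \{i\}$ and let $j$ be the other type. We claim that there are $b$ and $\tau$ such that~\eqref{eq:rare} holds for every solution, point $x$ and time $t_0 \geq 1$ for which $u_1 + u_2 \geq \eta_0$ on $\{x\} \times [t_0,\infty)$.

If not, we get a limit as above with $\bar u_j(0,t) \geq \eta_0$ for all $t \leq 0$. In particular $u_j^* > 0$. By Lemma~\ref{lem:move}, $\bar u_j \geq \eta_0/C(1)$ on the unit ball at all times $t \leq 0$. When $u_j^* > 0$, every solution of~\eqref{eq:KPP} with bounded, nonnegative and nonzero initial data converges locally uniformly to $u_j^*$, by~\cite{AW}. Compare $\bar u_j$ with the solution started from $\eta_0/C(1)$ times the indicator of the unit ball, at a time tending to $-\infty$. This gives $\bar u_j(\cdot,0) = u_j^*$. Hence $G_i(\bar u(\cdot,0)) = \lambda_i > \gamma$, which contradicts~\eqref{eq:entire} and proves the claim.

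These $b$ and $\tau$ depend on $\eta_0$ but not on $\alpha$. For $|x| \leq 2$, Lemma~\ref{lem:move} bounds $u_i(x,T_0)$ below by a positive number that depends only on $\alpha$. The result follows from~\eqref{eq:total} and Lemma~\ref{lem:growth} with $t_0 = T_0$.
\end{proof}

\noindent{\bf Block construction} -- Decrease $\eta$ if necessary so that $\eta \leq \rho/2$. Let $T \geq 1$ be an integer given by Lemma~\ref{lem:persist} for $\alpha = \eta/2$. With $e_1$ the first coordinate vector, we call a configuration {\bf good} at $z \in \Z$ when
$$ \langle \xi^i, \psi_0(\cdot - z e_1) \rangle \geq \eta/2 \quad \hbox{for} \quad i = 1, 2. $$

\begin{lemma}\label{lem:block}
There is $k$ such that the following holds for all $\nu \geq k$. Every trajectory that passes the first $k$ tests and is good at $0$ at time zero is good at $-1$, $0$ and $1$ at all times in $[T,3T]$.
\end{lemma}

\begin{proof}
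Otherwise, choose a counterexample for each $k$ and apply Lemma~\ref{lem:limit}. The limit satisfies the hypothesis of Lemma~\ref{lem:persist} with $\alpha = \eta/2$. So $\int \psi_0(\cdot - z e_1)\,u_i(\cdot,t) \geq \eta$ for $|z| \leq 1$ and $t \geq T$. As the convergence is uniform on $[T,3T]$, this is a contradiction.
\end{proof}

Fix this $k$ and start the process from independent Poisson numbers of hawks and doves, each with mean $\rho/2$. This law belongs to $\M$. For $(z,j) \in \Z \times \Z_+$ with $z+j$ even, call $(z,j)$ {\bf open} if the first $k$ tests hold at $(z e_1, jT)$ and, when $j = 0$, the configuration $\xi_0$ is good at $z$.

The events that $\xi_0$ is good at the different even integers are independent, and their probability tends to one as $\nu \to \infty$. By Lemmas~\ref{lem:crowd} and~\ref{lem:mart} and the argument following~\eqref{eq:reliable}, there is $\delta(\nu) \to 0$ such that
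\begin{equation}\label{eq:peierls}
P\,(\hbox{all the sites in $J$ are closed}) \leq \delta(\nu)^{|J|} \quad \hbox{for all finite } J.
\end{equation}
For an oriented site percolation process that satisfies~\eqref{eq:peierls} with $\delta$ small enough, the contour argument gives an infinite open path from the origin with probability at least $1/2$. No independence is required; see~\cite[Theorem~4.1]{D95}.

We apply this downward from $(0,2j)$, declaring all the sites at negative levels open. For $\nu$ large, with probability at least $1/2$, a path of open sites with steps $(\pm 1, 1)$ then joins level zero to $(0,2j)$. Applying Lemma~\ref{lem:block} at each site of the path shows that $\xi_t$ is good at $0$ for all $t \in [(2j+1)T, (2j+3)T]$. Therefore
\begin{equation}\label{eq:good}
P\,(\xi_t \hbox{ is good at } 0) \geq 1/2 \quad \hbox{for all} \quad t \geq T.
\end{equation}

The set $\M$ is convex and weakly compact. By Lemma~\ref{lem:construction}, a limit point $\mu$ of the Ces\`aro averages of the laws of $\xi_t$ is stationary and translation invariant. Being good at $0$ depends on finitely many vertices, so it has $\mu$-probability at least $1/2$ by~\eqref{eq:good}.

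Let $\mathcal C$ be the set of configurations that contain both types. A type that is absent never returns, so by stationarity the process started from $\mu$ almost surely neither enters nor leaves $\mathcal C$. Hence $\mu(\cdot \mid \mathcal C)$ is stationary. It is also translation invariant, so each type, being present, has infinitely many individuals. Finally, good configurations belong to $\mathcal C$, so the mean of $\langle \xi^i, \psi_0 \rangle$ under $\mu(\cdot \mid \mathcal C)$ is at least $\eta/4$. Since $K^{-d} \sum_x \psi_0(x/K) \to 1$, Theorem~\ref{th:general} holds with $c = \eta/5$.

\section{Proof of Theorems~\ref{th:PD} and~\ref{th:sharp} (the Prisoner's Dilemma)}

Assume~\eqref{eq:DL}. Then $N = 25$, $u_1^* = 0$ and $u_2^* = (0.7/\kappa - 1)^+$. For $\kappa < 0.7$,
$$ \lambda_1 = 1.5\,\Gamma(25\,u_2^*) - 1.3 \quad \hbox{and} \quad \lambda_2 = 0.7 - \kappa > 0, $$
while $\lambda_1 = -0.6 - \kappa$ for $\kappa \geq 0.7$. The function $\Gamma$ increases strictly from zero to one, so $\lambda_1 > 0$ for $\kappa < \kappa_c$ and $\lambda_1 < 0$ for $\kappa > \kappa_c$. Theorem~\ref{th:PD} is thus a case of Theorem~\ref{th:general}. For Theorem~\ref{th:sharp}, we first show that the hawks disappear from the limiting equation.

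\begin{lemma}\label{lem:decay}
If $\kappa > \kappa_c$, then $u_1(x,t) \to 0$ as $t \to \infty$, uniformly over all $x$ and all solutions.
\end{lemma}

\begin{proof}
With $s = u_1 + u_2$, we have
$$ u_1 G_1 + u_2 G_2 = -0.6\,u_1 + 0.7\,u_2 - 0.1\,\frac{u_1 u_2}{s}\,\Gamma(25 s) - \kappa\,(1+s)\,s \leq s\,(0.7 - \kappa - \kappa s). $$
By comparison, $s \leq u_2^* + o(1)$ uniformly as $t \to \infty$. In addition,
$$ G_1(u) \leq g(s) := -0.6 + 1.5\,\Gamma(25 s) - \kappa\,(1+s), \quad \hbox{with} \quad g(u_2^*) = \lambda_1 < 0. $$
We claim that $g \leq \lambda_1$ on $[0,u_2^*]$. We may assume that $\kappa < 0.7$. As $g$ is concave, it is enough to check that $g'(u_2^*) = 37.5\,\Gamma'(m) - \kappa$ is positive, where $m := 25\,u_2^* < m_c < 7.5$. The function
$$ \Gamma'(m) = \big(1 - (1+m)\,e^{-m}\big)/m^2 $$
is decreasing, with $\Gamma'(7) > 0.02$ and $\Gamma'(7.5) > 0.017$. If $m \leq 7$, then $37.5\,\Gamma'(m) > 0.75 > \kappa$. If $7 < m < 7.5$, then $\kappa = 0.7/(1 + m/25) < 0.55$ while $37.5\,\Gamma'(m) > 0.63$. This proves the claim.

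It follows that $G_1(u) \leq \lambda_1/2$ everywhere after a time that does not depend on the solution. From then on, $u_1$ decays exponentially.
\end{proof}

Let $\ep > 0$ and choose $T$ such that $u_1(\cdot,T) \leq \ep$ for all solutions. Arguing by contradiction with Lemma~\ref{lem:limit}, we find $k$ such that, for $\nu \geq k$, passing the first $k$ tests implies $\langle \xi_T^1, \psi_0 \rangle \leq 2\ep$. These tests fail with probability tending to zero, and the Poisson domination bounds the second moment of $\langle \xi_T^1, \psi_0 \rangle$. So for $\nu$ large,
$$ E\,\langle \xi_T^1, \psi_0 \rangle \leq 3\ep \quad \hbox{for every initial law in } \M. $$
The law at time $t - T$ belongs to $\M$, so the same bound holds at every time $t \geq T$. For a translation invariant initial law, the left-hand side at time $t$ equals $E\,\xi_t^1(0)$ times $K^{-d} \sum_x \psi_0(x/K)$, and the last factor tends to one. This proves Theorem~\ref{th:sharp}.

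\begin{thebibliography}{99}
\small
\bibitem{AW} D. G. Aronson and H. F. Weinberger (1978). Multidimensional nonlinear diffusion arising in population genetics. \emph{Adv. Math.} 30, 33--76.
\bibitem{AS} S. R. Athreya and J. M. Swart (2005). Branching-coalescing particle systems. \emph{Probab. Theory Related Fields} 131, 376--414.
\bibitem{DGM} A. Ducrot, T. Giletti and H. Matano (2019). Spreading speeds for multidimensional reaction-diffusion systems of the prey-predator type. \emph{Calc. Var. Partial Differential Equations} 58, article 137.
\bibitem{D95} R. Durrett (1995). Ten lectures on particle systems. \emph{Lecture Notes in Math.} 1608, 97--201. Springer.
\bibitem{D02} R. Durrett (2002). Mutual invadability implies coexistence in spatial models. \emph{Mem. Amer. Math. Soc.} 156.
\bibitem{D09} R. Durrett (2009). Coexistence in stochastic spatial models. \emph{Ann. Appl. Probab.} 19, 477--496.
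\bibitem{DL} R. Durrett and S. Levin (1994). The importance of being discrete (and spatial). \emph{Theor. Popul. Biol.} 46, 363--394.
\bibitem{DN} R. Durrett and C. Neuhauser (1994). Particle systems and reaction-diffusion equations. \emph{Ann. Probab.} 22, 289--333.
\bibitem{DZ} R. Durrett and Y. Zhang (2015). Coexistence of grass, saplings and trees in the Staver--Levin forest model. \emph{Ann. Appl. Probab.} 25, 3434--3464.
\bibitem{KL} C. Kipnis and C. Landim (1999). \emph{Scaling Limits of Interacting Particle Systems.} Springer.
\bibitem{KOV} C. Kipnis, S. Olla and S. R. S. Varadhan (1989). Hydrodynamics and large deviation for simple exclusion processes. \emph{Comm. Pure Appl. Math.} 42, 115--137.
\bibitem{KV} C. Kipnis and S. R. S. Varadhan (1986). Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104, 1--19.
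\bibitem{LZ} N. Lanchier and Y. Zhang (2014). Some rigorous results for the stacked contact process. arXiv preprint.
\bibitem{P} A. Perrut (2000). Hydrodynamic limits for a two-species reaction-diffusion process. \emph{Ann. Appl. Probab.} 10, 163--191.
\end{thebibliography}

\end{document}
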